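# D2-branes in N=2 Liouville theory and their open strings

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the open string spectrum between any two D2-branes of the supersymmetric $SL(2,\mathbb R)/U(1)$ cigar, at every level $k>0$ and with no quantization condition on their parameters. The bound states have non-negative integer multiplicities, and unitarity selects the range $|\sigma|\le\pi/2+\pi/k$. We trace the negative multiplicities of earlier computations to bound states hidden in the continuum and to a closed string term at zero radial momentum. The computation extends to all B-type branes labelled by unitary $N=2$ representations, and every pair of them satisfies the Cardy condition.

## 1. Introduction

Boundary states of non-compact $N=2$ theories describe D-branes near NS5-branes and in non-critical superstrings. The first test of such a state is the Cardy condition: its overlaps must count open strings. For the branes that cover the whole cigar, this test has appeared to fail.

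Israël, Pakman and Troost [1] constructed D0-, D1- and D2-branes in the supercoset and its $N=2$ Liouville mirror, following the bosonic analysis of [2]. They computed the relative amplitude of two D2-branes whose parameters obey $\sigma'-\sigma\in2\pi\mathbb Z/k$. It contained a D0-brane spectrum with coefficient $-1/2$.

The modular bootstrap [3,4,5] attaches a boundary state to each unitary representation, and the D2-branes belong to the discrete ones. The Cardy condition has been checked for the identity and continuous representations. For the discrete ones, the problem was argued to disappear at integer level [6], while at irrational level the branes have been regarded as inconsistent [7]. Benichou and Troost [8], using extended characters at integer level, again found negative multiplicities and concluded against these branes.

We show that the D2-branes of the cigar pass the test. For every $k>0$ we obtain the following results.

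1. For arbitrary real $\sigma,\sigma'$, the spectrum is a continuum plus finitely many spectral flow orbits of bound states with positive integer multiplicities. It is given in (5.9).
2. Any two branes with $|\sigma|\le\pi/2+\pi/k$ have a unitary spectrum. Any brane outside this range carries an open string of negative weight.
3. The Cardy condition holds for every pair of B-type branes labelled by unitary representations. The spectra are (4.3), (5.9), (6.2) and (6.3).

The amplitudes of extended branes need an infrared prescription, which we give in (3.4). Section 7 contains a form of the result that does not depend on it.

The boundary states are those of [3,5]. The contour method goes back to [11] and was used in [1]. Non-chiral bound states on continuous branes were found in [8], following [9]. Error functions enter as in Zwegers' work [12] and in the elliptic genus of the cigar [13]. The main new step is the identity (5.6).

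Sections 2 and 3 fix the bulk and boundary data. Sections 4, 5 and 6 treat the three families of branes, and section 7 proves unitarity. Three appendices contain the modular transformations.

## 2. The bulk

### 2.1 Unitary representations

We take $c=3+6/k$ and work in the NS sector. Throughout, $w\in\mathbb Z$, $\kappa=kw/2$ and $s\in\mathbb Z+\frac12$. The continuous and discrete characters are [1]

$$
ch_c(P,m)=q^{\frac{P^2+m^2}{k}}y^{\frac{2m}{k}}\frac{\vartheta_3}{\eta^3},\qquad ch_d(\lambda,s)=\frac{ch_c(i\lambda,\lambda+s)}{1+yq^s}. \tag{2.1}
$$

The labels of [1] are $j=\lambda+\frac12$ and $r=s-\frac12$. Sums over spectral flow give

$$
C(\xi,p)=\sum_{m\in p+\mathbb Z}ch_c(i\xi,m),\qquad D(\lambda)=\sum_s ch_d(\lambda,s),\qquad I=D(-\tfrac12)-D(\tfrac12), \tag{2.2}
$$

where $I$ is the orbit of the vacuum. From (2.1),

$$
D(\lambda)+D(\lambda+\tfrac k2)=C(\lambda,\lambda+\tfrac12). \tag{2.3}
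$$

Let $\|p\|$ be the distance from $p$ to $\mathbb Z$, and set $\delta(p)=\frac12-\|p\|$. By [10], the orbits of unitary highest weight representations are

$$
I;\qquad D(\lambda),\ \ -\tfrac12<\lambda<\tfrac{k+1}2;\qquad C(\xi,p),\ \ \xi\in i\mathbb R\ \text{ or }\ 0<\xi<\delta(p). \tag{2.4}
$$

The limiting cases $\xi=\delta(p)$ and $\lambda=-\frac12,\frac{k+1}2$ are sums of unitary orbits, by (2.2) and (2.3).

### 2.2 The two channels

B-type branes couple to closed strings without angular momentum. These are continuous states $(P>0,w)$ with $m=\kappa$, and one discrete state for each $s$. The winding $w_s$ of the latter is fixed by

$$
0<\lambda_s\equiv \tfrac12kw_s-s<\tfrac k2 .
$$

The open channel has $(\tau,\nu)=(it,v)$ and the closed channel has $(i/t,iv/t)$. We take $v$ real with $|v|<\frac12\min(1,k)$; other values follow by analyticity. We multiply closed amplitudes by the anomaly factor $e^{-\pi cv^2/3t}$ and divide all amplitudes by the open channel $\vartheta_3/\eta^3$. The characters become

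$$
\chi(P,m)=e^{-\frac{2\pi t}{k}(P^2+m^2)+\frac{4\pi imv}{k}},\qquad
\tilde\chi(P,\kappa)=\frac1t\,e^{-\frac{2\pi}{kt}[P^2+(\kappa+v)^2]},\qquad
\tilde\chi_s=\frac{\tilde\chi(i\lambda_s,kw_s/2)}{1+e^{-2\pi(s+v)/t}}, \tag{2.5}
$$

with tildes for the closed channel. A closed amplitude with coefficients $F$ is written

$$
\langle F\rangle=\sum_w\int_0^\infty dP\,F(P,w)\,\tilde\chi(P,\kappa)+\sum_sF(s)\,\tilde\chi_s . \tag{2.6}
$$

Poisson summation and Gaussian integration give

$$
C(\xi,p)=\sum_we^{-2\pi iwp}\int_{\mathbb R}dP\,\cosh\tfrac{4\pi\xi P}{k}\,\tilde\chi(P,\kappa), \tag{2.7}
$$

$$
\int_0^\infty dP\,C(iP,p)=\frac k4\sum_we^{-2\pi iwp}\tilde\chi(0,\kappa). \tag{2.8}
$$

The sums below converge absolutely if, for some $A$,

$$
\operatorname{dist}(\kappa,\mathbb Z+\tfrac12)\ge \text{const}\cdot(1+|w|)^{-A}. \tag{2.9}
$$

This holds for almost every $k$, and for every rational $k$ with even numerator. At the other levels, discrete states lie at or very near the edge of the continuum, and we define the amplitudes by continuity in $k$. Appendix C shows that the limit exists and obeys the same formulas.

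## 3. The boundary

### 3.1 One-point functions

Put $c_\pm=\cosh\pi(P\pm i\kappa)$ and $\sigma=2\pi\lambda/k-\pi/2$. To each orbit we attach the coefficients

$$
\begin{aligned}
S_I(P,w)&=\frac{\sinh2\pi P\,\sinh\frac{2\pi P}k}{c_+c_-}, & S_I(s)&=2\sin\tfrac{2\pi\lambda_s}{k},\\
S_{D(\lambda)}(P,w)&=(-1)^we^{-ik\sigma w}\,\frac{e^{2\sigma P}c_++e^{-2\sigma P}c_-}{2c_+c_-}, & S_{D(\lambda)}(s)&=i(-1)^{w_s}e^{-4\pi i\lambda s/k},\\
S_{C(\xi,p)}(P,w)&=2e^{-2\pi iwp}\cosh\tfrac{4\pi\xi P}k, & S_{C(\xi,p)}(s)&=0 .
\end{aligned}\tag{3.1}
$$

The elementary D0-brane of [1] has a one-point function with $|\Psi_I|^2=S_I$. The brane attached to an orbit $B$ is $\Psi_B=\Psi_IS_B/S_I$.

Comparison with the D2-brane wave function $\Psi_\sigma$ of [1] gives

$$
\Psi_{D(\lambda)}=-e^{-ik\sigma w}\,\Psi_\sigma. \tag{3.2}
$$

The extra phase is a Wilson line. It cancels from the overlap when $\sigma'-\sigma\in2\pi\mathbb Z/k$, so our amplitudes include all those for which [1] carried out the Cardy check.

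### 3.2 The annulus amplitude of extended branes

The overlap of two branes has coefficients $F_{BB'}=\overline{S_B}S_{B'}/S_I$. If neither is the D0-brane, it has a double pole,

$$
F_{BB'}(P,w)=\frac{k}{4\pi^2P^2}\sum_{i=1}^ne^{-2\pi iw\mu_i}+O(1). \tag{3.3}
$$

The $\mu_i$, defined modulo 1, are the relative Wilson lines at infinity. By (2.8), a cutoff $P>1/\pi\Lambda$ produces the volume term $\frac\Lambda\pi\sum_i\int_0^\infty dP\,C(iP,\mu_i)$, which is a positive constant density of states. We remove it by taking the Hadamard finite part, and we define

$$
Z_{BB'}=\mathrm{f.p.}\langle F_{BB'}\rangle+\sum_i\Theta_{\mu_i},\qquad
\Theta_\mu=\frac k{8\pi}\sum_we^{-2\pi iw\mu}\big[\tilde T(0,\kappa)+2\log t\big]\tilde\chi(0,\kappa). \tag{3.4}
$$

Here $\tilde T$ is the closed channel value of

$$
T(P,m)=\sum_s\left[\frac{1-yq^s}{1+yq^s}\,L_P(s-m)-\frac1{|s|}\right],\qquad L_P(x)=\frac{x}{P^2+x^2}. \tag{3.5}
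$$

The threshold term $\Theta_\mu$ has the following motivation, on which no proof relies. The length seen by a closed string is $\Lambda$ plus the derivative of its phase shift, and descendants have their own phase shifts [14]. Write

$$
\frac{1-yq^s}{1+yq^s}=\operatorname{sgn}(s)(1-2n_s),
$$

where $n_s$ is the occupation number of a fermionic mode. The first term sums to the digamma functions that come from $\Gamma(j+m)\Gamma(j-\bar m)$ in the bulk reflection amplitude. The second gives the phases of the charged factors $P^2+(s-m)^2$ of the Kac determinant [10]. Thus $T$ is the $m$-dependent part of the time delay, averaged over a module. The remaining parts, like $\log t$, only shift $\Lambda$ by a function of $t$ common to all branes.

The same time delay should appear in the open string continuum. It will do so through

$$
K^\pm_\mu=\sum_{m\in\mu+\mathbb Z}\int_0^\infty\frac{dP}{2\pi}\left[T(P,m)\pm\frac{\pi\sin2\pi\mu}{\cosh2\pi P+\cos2\pi\mu}\right]\chi(P,m). \tag{3.6}
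$$

We write $K_\mu$ for the average of the two signs. These functions contain only states with real $P$.

We say that the *Cardy condition* holds if $Z_{BB'}$ is a sum of three kinds of terms:

- one $K^\pm_{\mu_i}$ for each Wilson line;
- integrals of $C(iP,\mu_i)$ against real densities independent of $q$ and $y$;
- finitely many unitary orbits with positive integer coefficients.

Our sums over bound states are written with strict inequalities. On the walls in parameter space where one of these becomes an equality, the state lies at the edge of the continuum. It is then counted with weight $\frac12$, as in Levinson's theorem, and the formulas remain valid.

## 4. D0-branes

### 4.1 Cardy computation

Let $u_s=ts-iv$ and $\gamma(u)=e^{-2\pi(u^2+v^2)/kt}$. For a meromorphic function $g$, define

$$
\begin{aligned}
G[g]&=\sum_sg(u_s)\gamma(u_s),\\
N[g]&=\sum_w(-1)^w\,\mathrm{PV}\!\!\int_{\mathbb R}dP\,g(P+i\kappa)\tilde\chi(P,\kappa)+2\pi i\sum_s(-1)^{w_s}\operatorname{Res}_{is}g\ \tilde\chi_s .
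\end{aligned}\tag{4.1}
$$

For the functions that we need, appendix A proves

$$
G[g]=N[g]+i\pi\sum_w(-1)^w\operatorname{Res}_{i\kappa}g\ \tanh\tfrac{\pi(\kappa+v)}t\ \tilde\chi(0,\kappa). \tag{4.2}
$$

Take $f_\lambda(Z)=e^{-4\pi\lambda Z/k}/(1+e^{-2\pi Z})$. Then $G[f_\lambda]=D(\lambda)$ and $N[f_\lambda]=\langle S_{D(\lambda)}\rangle$, and there are no poles at $i\kappa$. Together with (2.2) and (2.7), this gives the known result

$$
Z_{IB}=\langle S_B\rangle=B . \tag{4.3}
$$

### 4.2 Completeness

The D0-brane allows no further branes of this kind. Assume (2.9). Suppose that a B-type boundary state has an absolutely convergent overlap with the D0-brane, equal to a finite sum of unitary orbits. *Then it is the corresponding sum of the branes (3.1).*

To see this, subtract that sum, which leaves coefficients $F$ with $\langle F\rangle=0$. Expand the denominators of $\tilde\chi_s$ and collect the power $w$ of the closed channel $y$. With $\tilde q=e^{-2\pi/t}$ we find

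$$
\int_0^\infty dP\,F(P,w)\,\tilde q^{P^2/k}+\sum_{s\text{ between }0\text{ and }\kappa}\pm F(s)\,\tilde q^{-(\kappa-s)^2/k}=0
$$

for all $t$. The exponents in the sum are distinct and negative, so uniqueness of the Laplace transform gives $F=0$.

If the state contains $n_D$ branes of type $D$ and $n_C$ of type $C$, the $w=0$ double pole of its self-overlap is proportional to $(n_D+2n_C)^2$. The compact branes in this class are therefore exactly the stacks of D0-branes.

## 5. D2-branes

Take $B=D(\lambda)$ and $B'=D(\lambda')$ with arbitrary real labels, and set

$$
\mu=\lambda'-\lambda=\frac{k(\sigma'-\sigma)}{2\pi},\qquad X=\frac k2-\lambda-\lambda'=-\frac{k(\sigma+\sigma')}{2\pi}.
$$

There is one Wilson line, $\mu$. From (3.1), $F_{BB'}(P,w)$ is the sum over $\pm P$ of

$$
e^{-2\pi iw\mu}\,\frac{\cosh\frac{4\pi XP}k+e^{-4\pi\mu P/k}\,c_-/c_+}{4\sinh2\pi P\,\sinh\frac{2\pi P}k}.
$$

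Insert $c_-/c_+=\cosh2\pi P-\sinh2\pi P\,\tanh\pi(P+i\kappa)$. This gives

$$
Z_{BB'}=W(X,\mu)+\tfrac12W(\mu+\tfrac k2,\mu)+\tfrac12W(\mu-\tfrac k2,\mu)+N_\mu+\Theta_\mu, \tag{5.1}
$$

where

$$
W(X,\mu)=\sum_we^{-2\pi iw\mu}\ \mathrm{f.p.}\!\!\int_{\mathbb R}dP\,\frac{\cosh\frac{4\pi XP}{k}}{4\sinh2\pi P\,\sinh\frac{2\pi P}k}\,\tilde\chi(P,\kappa), \tag{5.2}
$$

$$
N_\mu=N[g_\mu],\qquad g_\mu(Z)=-\frac{e^{-4\pi\mu Z/k}\tanh\pi Z}{4\sinh\frac{2\pi Z}k}. \tag{5.3}
$$

The discrete closed strings are included in $N_\mu$, because

$$
2\pi i(-1)^{w_s}\operatorname{Res}_{is}g_\mu=\frac{e^{-4\pi i\mu s/k}}{2\sin(2\pi\lambda_s/k)}=F_{BB'}(s).
$$

### 5.1 D1-like contribution

Let $\ell_{ab}=a+\frac12+k(b+\frac12)$ for integers $a,b\ge0$. For real $X$, or for $|\mathrm{Re}\,X|<\frac{k+1}2$, appendix B gives

$$
W(X,\mu)=\int_0^\infty dP\,\rho(P|X)\,C(iP,\mu)+\sum_{\ell_{ab}<|\mathrm{Re}X|}C(|X|-\ell_{ab},\mu). \tag{5.4}
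$$

The density is $\rho(P|X)=\frac1{2\pi i}\partial_P\log[S_k(P+iX)S_k(P-iX)]$. Here $S_k$ is the meromorphic function called $S_k^{(0)}$ in [1].

For $\lambda\in\mu+\frac12+\mathbb Z$, define

$$
\epsilon_\mu(\lambda)=\tfrac12[\operatorname{sgn}\lambda-\operatorname{sgn}(\lambda-\mu)].
$$

It equals $1$ for $0<\lambda<\mu$, equals $-1$ for $\mu<\lambda<0$, and vanishes outside these intervals. Sums involving $\epsilon_\mu$ run over this lattice.

Put $Y_\mu=\frac12[W(\mu+\frac k2,\mu)-W(\mu-\frac k2,\mu)]$. Only the bound states with $b=0$ survive in this difference. Using (2.3) and the density computed in appendix B,

$$
Y_\mu=K^+_\mu-K_\mu+\frac12\sum_\lambda\epsilon_\mu(\lambda)\big[D(\lambda)+D(\lambda+\tfrac k2)\big]. \tag{5.5}
$$

### 5.2 D0-like contribution

The remaining two terms of (5.1) transform together. Appendix C proves that, for all real $\mu$,

$$
N_\mu+\Theta_\mu=K_\mu+\frac12\sum_\lambda\epsilon_\mu(\lambda)\big[D(\lambda)-D(\lambda+\tfrac k2)\big]. \tag{5.6}
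$$

Both (5.5) and (5.6) have half-integer coefficients, and one of them has negative ones. Their sum and difference are

$$
N_\mu+\Theta_\mu+Y_\mu=K^+_\mu+\sum_\lambda\epsilon_\mu(\lambda)D(\lambda), \tag{5.7}
$$

$$
N_\mu+\Theta_\mu-Y_\mu=K^-_\mu-\sum_\lambda\epsilon_\mu(\lambda)D(\lambda+\tfrac k2). \tag{5.8}
$$

### 5.3 The open string spectrum

The two middle terms of (5.1) equal $W(\mu\mp\frac k2,\mu)\pm Y_\mu$. We take the upper sign and (5.7) for $\mu\ge0$, and the lower sign and (5.8) for $\mu\le0$. The result is

$$
\boxed{\;Z_{BB'}=W(X,\mu)+W(|\mu|-\tfrac k2,\mu)+K^\pm_\mu+\sum_{\substack{l=0,1,\dots\\ l+\frac12<|\mu|}}D(\lambda_l)\;} \tag{5.9}
$$

with

$$
\lambda_l=\mu-l-\tfrac12\quad(\mu>0),\qquad \lambda_l=\tfrac k2+\mu+l+\tfrac12\quad(\mu<0).
$$

By (5.4), every bound state has a positive integer coefficient. A new discrete orbit appears each time $|\sigma'-\sigma|$ crosses an odd multiple of $\pi/k$.

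### Comments on the D2-brane spectrum

- **The coefficient $-1/2$ of [1].** Take $\mu=n$ a positive integer and $v=0$, where $D(\lambda)=D(\frac k2-\lambda)$. By (2.3), the last sum in (5.9) is
$$
\sum_{l=0}^{n-1}D(l+\tfrac12)=\frac12\sum_{l=0}^{n-1}C(l+\tfrac12,0)-\frac12\sum_{l=0}^{n-1}\big[D(-l-\tfrac12)-D(l+\tfrac12)\big].
$$
The second sum on the right is the D0 amplitude $Z_{n,n}$ of [1]. The first belongs to the D1-like term, whose Fourier integral diverges for $|\sigma-\sigma'|>\pi/k$. It is lost if one continues only the density.

- **The reflection amplitude.** For primaries, replace $(1-yq^s)/(1+yq^s)$ by $\operatorname{sgn}s$ in (3.5). Use also $\sum_sL_P(s-m)=\pi\sin2\pi\mu/(\cosh2\pi P+\cos2\pi\mu)$, with the sum taken symmetrically. For $\mu\ge0$ the density in (5.9) is then a constant plus $\frac1{2\pi i}\partial_P\log R$, where
$$
R(P,m)=\frac{\Gamma(\frac12-m-iP)}{\Gamma(\frac12-m+iP)}\prod_\pm S_k(P\pm iX)\,S_k\big(P\pm i(\mu-\tfrac k2)\big). \tag{5.10}
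$$
This is meromorphic, and it is a phase for real $P$. The square roots suggested by (5.1) have cancelled.

- **Large $k$.** At fixed $j=\lambda+\frac12$ and $j'=\lambda'+\frac12>j$, the discrete bound states have spins $j'-j-l>\frac12$. There is one more bound state, of spin $j+j'$, when $j+j'<\frac12$. This is the discrete spectrum of $\mathcal D^-_j\otimes\mathcal D^+_{j'}$ for the universal cover of $SL(2,\mathbb R)$ [15].

## 6. Branes from continuous representations

Here the Wilson lines come in pairs $\mu$ and $\mu'=\mu+\frac k2$. The function

$$
g_\mu+g_{\mu'}=-\frac{e^{-4\pi\mu Z/k}-e^{-4\pi\mu' Z/k}}{4\sinh\frac{2\pi Z}k}
$$

has no poles at $Z=is$. Taking its even part in $P$ in (4.1) gives $N_\mu+N_{\mu'}=Y_\mu-Y_{\mu'}$.

Now add (5.8) for $\mu$ to (5.7) for $\mu'$, and use

$$
\epsilon_{\mu'}(\lambda)-\epsilon_\mu(\lambda-\tfrac k2)=\tfrac12\big[\operatorname{sgn}\lambda-\operatorname{sgn}(\lambda-\tfrac k2)\big].
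$$

We find

$$
\Theta_\mu+\Theta_{\mu+\frac k2}=K^-_\mu+K^+_{\mu+\frac k2}+\mathcal D(\mu+\tfrac k2),\qquad
\mathcal D(p)=\sum_{\substack{\lambda\in p+\frac12+\mathbb Z\\0<\lambda<k/2}}D(\lambda). \tag{6.1}
$$

The threshold term thus contains discrete open strings. Their spins fill the range $\frac12<j<\frac{k+1}2$ known from the bulk.

For $B=D(\lambda)$ and $B'=C(\xi,p)$, put $\mu=p-\lambda-\frac12$. From (3.1),

$$
F_{BB'}=\cosh\tfrac{4\pi\xi P}k\ \frac{e^{-2\pi iw\mu}\cosh\frac{4\pi(\lambda-k/2)P}k+e^{-2\pi iw(\mu+k/2)}\cosh\frac{4\pi\lambda P}k}{\sinh2\pi P\,\sinh\frac{2\pi P}k}.
$$

The Wilson lines are $\mu$ and $\mu+\frac k2$. Hence

$$
Z_{BB'}=\sum_\pm\big[W(\lambda-\tfrac k2\pm\xi,\mu)+W(\lambda\pm\xi,\mu+\tfrac k2)\big]+K^-_\mu+K^+_{\mu+\frac k2}+\mathcal D(\mu+\tfrac k2). \tag{6.2}
$$

Exchanging the branes gives the charge conjugate spectrum.

For $B=C(\xi,p)$ and $B'=C(\xi',p')$, put $\mu=p'-p$. Then

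$$
F_{BB'}=2e^{-2\pi iw\mu}\cosh\tfrac{4\pi\xi P}k\,\cosh\tfrac{4\pi\xi'P}k\ \frac{\cosh2\pi P+\cos\pi kw}{\sinh2\pi P\,\sinh\frac{2\pi P}k}.
$$

The Wilson lines are $\mu-\frac k2$, $\mu$, $\mu$ and $\mu+\frac k2$. Applying (6.1) twice,

$$
\begin{aligned}
Z_{BB'}={}&\sum_{X=\xi\pm\xi'}\ \sum_{h=\pm k/2}\big[W(X+h,\mu)+W(X,\mu+h)\big]\\
&+K^-_{\mu-\frac k2}+K^+_\mu+K^-_\mu+K^+_{\mu+\frac k2}+\mathcal D(\mu)+\mathcal D(\mu+\tfrac k2).
\end{aligned}\tag{6.3}
$$

The first line is the familiar amplitude of [3,5,8]. The second comes from the threshold term.

This explains a negative multiplicity found in [8]. Take $k>2$ and the sum of branes $D(\frac12)+D(\frac{k-1}2)$. By (5.9), its bound states are

$$
\mathcal D(0)+\mathcal D(\tfrac k2)-D(\tfrac12)-D(\tfrac{k-1}2),
$$

in which every orbit has a non-negative coefficient. By (6.1), omitting the threshold term subtracts $\mathcal D(0)+\mathcal D(\frac k2)$. What remains is the multiplicity $-1$ reported there for these two representations.

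## 7. The Cardy condition

### 7.1 Unitarity

Let both branes belong to (2.4). The orbits in $\mathcal D(p)$ are unitary. In (5.9) we have $|\mu|<\frac k2+1$, so $-\frac12<\lambda_l<\frac{k+1}2$ and these orbits are unitary too. It remains to check the bound states of each $W$.

Call a pair $(x,p)$ admissible if $x\le\delta(p)$. A brane $C(\xi,p)$ provides the admissible pairs $(\pm\mathrm{Re}\,\xi,p)$. A brane $D(\lambda)$ provides two:

$$
\mathrm{(a)}\ \ (-\lambda,\ \lambda+\tfrac12),\qquad \mathrm{(b)}\ \ (\lambda-\tfrac k2,\ \lambda+\tfrac12-\tfrac k2).
$$

For these, either $x\le0$ or $x=\delta(p)$. In every case $x<\frac12$. The triangle inequality for $\|\cdot\|$ gives, for any two admissible pairs and any real $h$,

$$
x+x'-\tfrac12-|h|\le\delta(p'-p+h). \tag{7.1}
$$

The table lists the arguments of all our functions $W$, with both signs of the first argument.

| Amplitude | First argument | Second argument | Pairs | $h$ |
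|---|---|---|---|---|
| (5.9) | $\frac k2-\lambda-\lambda'$ | $\mu$ | a, a | $0$ |
| | $\lambda+\lambda'-\frac k2$ | $\mu$ | b, b | $0$ |
| | $\mu-\frac k2$ | $\mu\ge0$ | a, b | $\frac k2$ |
| | $-\mu-\frac k2$ | $\mu\le0$ | b, a | $-\frac k2$ |
| (6.2) | $\frac k2-\lambda\pm\xi$ | $\mu$ | a | $0$ |
| | $\lambda-\frac k2\pm\xi$ | $\mu$ | b | $-\frac k2$ |
| | $\lambda\pm\xi$ | $\mu+\frac k2$ | b | $0$ |
| | $-\lambda\pm\xi$ | $\mu+\frac k2$ | a | $\frac k2$ |
| (6.3) | $\pm\xi\pm\xi'+\frac k2$ | $\mu$ | | $0$ |
| | $\pm\xi\pm\xi'$ | $\mu+h$ | | $\pm\frac k2$ |

Two cases are omitted. The argument $\frac k2-|\mu|$ lies below $\ell_{00}=\frac{k+1}2$. The argument $\pm\xi\pm\xi'-\frac k2$ is bounded by the ninth row.

In each row, the real part of the first argument minus $\ell_{00}$ is the left side of (7.1), and the second argument is $p'-p+h$. If $\xi$ or $\xi'$ is imaginary, this left side is negative, so (5.4) applies and there is no bound state. Otherwise every bound state $C(\xi'',p'')$ obeys $0<\xi''\le\delta(p'')$ and is unitary. **The Cardy condition therefore holds for all pairs.**

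The range of D2-branes cannot be enlarged. The unitary range of $\lambda$, with its endpoints, is $|\sigma|\le\frac\pi2+\frac\pi k$. Outside it, the self-overlap (5.9) has $|X|-\ell_{00}>\frac12$. It then contains $C(\xi,0)$ with $\xi>\frac12$, whose $m=0$ primary has weight $(\frac14-\xi^2)/k<0$.

### 7.2 Independence of the regulator

Consider parameters away from the walls. For $|\mu|<\frac12$, let $Z^0_\mu$ be the amplitude (5.9) with $\lambda=\frac k4-\frac\mu2$ and $\lambda'=\frac k4+\frac\mu2$. Extend it periodically in $\mu$. It has no bound states.

For any two extended branes, form

$$
Z_{BB'}-\sum_iZ^0_{\mu_i}. \tag{7.2}
$$

In the closed channel, the double poles and the threshold terms cancel. Thus (7.2) is a convergent overlap that needs no prescription. In the open channel $T$ cancels. What remains is an ordinary relative density of continuous characters, plus exactly the bound states found above.

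This is the relative Cardy condition in the sense of [1], with positive integer multiplicities for every pair. It also shows that (3.4) is minimal. Suppose another prescription adds a term for each Wilson line and is consistent for the reference pairs. Then it can only add bound states to ours.

## 8. Conclusions

The D2-branes of the supersymmetric cigar satisfy the Cardy condition at every level, for all parameters with $|\sigma|\le\pi/2+\pi/k$. The Wilson line (3.2) replaces the quantization of $\sigma'-\sigma$. Together with the D0-brane and the continuous branes, they form a mutually consistent family, which is complete in the sense of section 4.2.

These results concern the annulus with B-type conditions on both ends. We have not checked the other sewing constraints, nor treated fractional branes in orbifolds of the cigar. In particular, (5.10) is read off from the annulus and remains to be compared with the boundary two-point function.

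## A. The contour formula

We prove (4.2) for $g=f_\lambda$ and $g=g_\mu$. These functions grow at most exponentially in $\mathrm{Re}\,Z$. Their poles are simple and lie at $is$ or at $i\kappa\ne0$. By (2.9), the residues are polynomially bounded.

Poisson summation over $s$, followed by the substitution $Z=ts-iv$, gives

$$
G[g]=\sum_w(-1)^w\int_{\mathrm{Im}Z=-v}dZ\,g(Z)\,\tilde\chi(Z-i\kappa,\kappa).
$$

Move the $w$-th contour to $\mathrm{Im}\,Z=\kappa$. This produces the principal values in (4.1).

A pole at $Z=i\zeta$ is crossed with a plus sign for $\kappa>\zeta>0$, and with a minus sign for $\kappa<\zeta<0$. It counts with weight $\frac12$ if $\kappa=\zeta$. Its residue is multiplied by

$$
\tilde\chi(i\zeta-i\kappa,\kappa)=\frac1t\,e^{-2\pi(v^2-\zeta^2)/kt}\,x^w,\qquad x=e^{-2\pi(\zeta+v)/t}.
$$

The total exponent is $-\frac{2\pi}{kt}[(\zeta+v)^2+2(\zeta+v)(\kappa-\zeta)]$, and the last product is non-negative. The double sum over poles and windings therefore converges absolutely, and we may sum over $w$ first.

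For $\zeta=s$ of either sign, the geometric series gives $(-x)^{w_s}/(1+x)$. This is the discrete term of $N[g]$. For $\zeta=kw'/2$, it gives

$$
(-x)^{w'}\frac{1-x}{2(1+x)}=\frac12(-x)^{w'}\tanh\frac{\pi(\zeta+v)}t ,
$$

which is the last term of (4.2).

## B. The function $W$

For an even tempered distribution $\varphi$, Fourier inversion of (2.7) gives

$$
\sum_we^{-2\pi iw\mu}\int_{\mathbb R}dP\,\varphi\,\tilde\chi=\int_0^\infty dP\,\rho_\varphi(P)\,C(iP,\mu),\qquad
\rho_\varphi(P)=\frac4k\int_{\mathbb R}dx\,\varphi(x)\cos\tfrac{4\pi Px}k .
$$

Apply this to (5.2) for $|\mathrm{Re}\,X|<\ell_{00}$. Differentiating the definition

$$
\log S_k(z)=i\int_0^\infty\frac{du}u\left(\frac{\sin(2uz/k)}{2\sinh u\,\sinh(u/k)}-\frac zu\right)
$$

shows that $\rho_\varphi=\rho(P|X)$.

For larger real $X$, expand the integrand of (5.2) as

$$
\varphi(x)=\frac12\sum_{a,b\ge0}\sum_\pm e^{-4\pi(\ell_{ab}\pm X)|x|/k}.
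$$

Separate finitely many terms, so that the transform of the remainder is holomorphic in a strip containing $X$. For real $\xi\ne0$,

$$
\tfrac12e^{-4\pi\xi|x|/k}=\tfrac12\operatorname{sgn}(\xi)\,e^{-4\pi|\xi||x|/k}+\mathbf 1_{\xi<0}\cosh\tfrac{4\pi\xi x}k .
$$

The first term has transform $L_P(\xi)/\pi$ for either sign of $\xi$, which is the analytic continuation from $\xi>0$. The second gives $C(|\xi|,\mu)$ by (2.7). At $\xi=0$ the left side gives $\frac12C(0,\mu)$. This proves (5.4).

For $Y_\mu$ we have $\varphi=\sinh(4\pi\mu x/k)/[4\sinh(2\pi x/k)]$. For $|\mu|<\frac12$, the standard integral

$$
\int_0^\infty du\,\frac{\sinh2\mu u\,\cos2Pu}{\sinh u}=\frac\pi2\,\frac{\sin2\pi\mu}{\cosh2\pi P+\cos2\pi\mu}
$$

gives the density of $K^+_\mu-K_\mu$. Analytic continuation extends it to all real $\mu$, as used in (5.5).

## C. Proof of the identity (5.6)

**Step 1.** Integrate

$$
\frac{\pi\tanh(\pi Z)\,\tan\frac{\pi(Z+iv)}t}{Z-i\kappa}
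$$

around the rectangle $|\mathrm{Re}\,Z|\le tM$, $|\mathrm{Im}\,Z|\le M$, with $M$ a large integer. The numerator is bounded on the contour. Away from the axes it tends exponentially to $i\pi\operatorname{sgn}(\mathrm{Re}Z)\operatorname{sgn}(\mathrm{Im}Z)$. The integral divided by $2\pi i$ therefore tends to

$$
\frac12\oint\operatorname{sgn}(\mathrm{Re}Z)\operatorname{sgn}(\mathrm{Im}Z)\,\frac{dZ}Z=-2\log t .
$$

The residues at $is$, $u_s$ and $i\kappa$ are, respectively,

$$
\frac{\tanh\frac{\pi(s+v)}t}{s-\kappa},\qquad-\frac{t\tanh\pi u_s}{u_s-i\kappa},\qquad-\pi\tan(\pi\kappa)\tanh\tfrac{\pi(\kappa+v)}t .
$$

Hence

$$
\tilde T(0,\kappa)+2\log t-\pi\tan(\pi\kappa)\tanh\tfrac{\pi(\kappa+v)}t=A(\kappa),\qquad
A(\kappa)=\sum_s\left[\frac{t\tanh\pi u_s}{u_s-i\kappa}-\frac1{|s|}\right].
$$

From (5.3), $i\pi(-1)^w\operatorname{Res}_{i\kappa}g_\mu=\frac k8e^{-2\pi iw\mu}\tan\pi\kappa$. Combining (4.2) and (3.4) gives

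$$
N_\mu+\Theta_\mu=G[g_\mu]+\frac k{8\pi}\sum_we^{-2\pi iw\mu}A(\kappa)\,\tilde\chi(0,\kappa). \tag{C.1}
$$

The partial sums of $A(\kappa)$ are uniformly $O(1+|\kappa|)$, and the right side has no small denominators. It is therefore continuous for all $k>0$, as is $W$. All our extended amplitudes are combinations of these two functions, which justifies the definition by continuity in section 2.2. The remaining steps hold at every level.

**Step 2.** Put $\beta=\sqrt{2\pi t/k}$ and

$$
H(Z)=\sum_{\lambda\in\mu+\frac12+\mathbb Z}\big[\operatorname{sgn}(\lambda-\mu)-\operatorname{erf}(\beta\lambda)\big]e^{-4\pi\lambda Z/k}.
$$

The bracket has Gaussian tails, and its only jump is off the lattice. Poisson summation therefore applies, with symmetric sums over $w$. Integration by parts gives

$$
\int_{\mathbb R}d\lambda\,\big[\operatorname{sgn}(\lambda-\mu)-\operatorname{erf}(\beta\lambda)\big]e^{-z\lambda}=\frac2z\big(e^{-z\mu}-e^{z^2/4\beta^2}\big).
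$$

We need this at $z=4\pi(Z-i\kappa)/k$. Since $\frac k{2\pi}\sum_w\frac{(-1)^w}{Z-i\kappa}=1/\sinh\frac{2\pi Z}k$, we obtain

$$
\frac{e^{-4\pi\mu Z/k}}{\sinh\frac{2\pi Z}k}=H(Z)+\frac k{2\pi}\sum_w(-1)^we^{-2\pi iw\mu}\,\frac{e^{2\pi(Z-i\kappa)^2/kt}}{Z-i\kappa}. \tag{C.2}
$$

Truncate both sums over $s$ in (C.1) to $|s|<M$, and insert (C.2) into $g_\mu$. The relation

$$
(-1)^w\gamma(u_s)\,e^{2\pi(u_s-i\kappa)^2/kt}=t\,\tilde\chi(0,\kappa)
$$

shows that the last term of (C.2) cancels the first term of $A(\kappa)$. Using (2.8) for the second term of $A(\kappa)$,

$$
N_\mu+\Theta_\mu=\lim_{M\to\infty}\sum_{|s|<M}\left[-\frac14\tanh(\pi u_s)H(u_s)\gamma(u_s)-\frac1{2\pi|s|}\int_0^\infty dP\,C(iP,\mu)\right]. \tag{C.3}
$$

**Step 3.** The bracket in $H$ equals $-2\epsilon_\mu(\lambda)+\operatorname{sgn}(\lambda)\operatorname{erfc}(\beta|\lambda|)$. The first part has finite support in $\lambda$. Since

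$$
\tanh(\pi Z)\,e^{-4\pi\lambda Z/k}=f_\lambda(Z)-f_{\lambda+k/2}(Z),
$$

it contributes the discrete sum in (5.6).

For the second part, set $m=\lambda+s$ and use

$$
\operatorname{sgn}(\lambda)\operatorname{erfc}(\beta|\lambda|)=\frac2\pi\int_0^\infty dP\,L_P(\lambda)\,e^{-\beta^2(P^2+\lambda^2)},
$$

$$
e^{-\beta^2(P^2+\lambda^2)}\,e^{-4\pi\lambda u_s/k}\,\gamma(u_s)=\chi(P,m).
$$

Together with the last term of (C.3), this gives

$$
\sum_{m\in\mu+\mathbb Z}\int_0^\infty\frac{dP}{2\pi}\,\chi(P,m)\sum_{|s|<M}\left[\tanh(\pi u_s)\,L_P(s-m)-\frac1{|s|}\right].
$$

In the open channel, $\tanh\pi u_s=(1-yq^s)/(1+yq^s)$, so the inner sum tends to $T(P,m)$. At fixed $\mu$ it is bounded by a polynomial in $P$ and $|m|$, uniformly in $M$. By dominated convergence the limit is $K_\mu$, which proves (5.6).
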